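\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\pth}{p_{\bot}}
\newcommand{\mh}{m_h}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\spa}[1]{\langle #1\rangle}

\title{Resolved radiation and the bottom-loop contributions to the Higgs boson transverse momentum in the SM and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gluons with transverse momentum above the bottom mass resolve the bottom loop in gluon fusion. Their effect on the Higgs spectrum has not been resummed, and is usually estimated by varying dedicated matching scales. We resum it in the double-logarithmic approximation, for any number of real and virtual gluons. For the top--bottom interference we obtain a closed formula with full colour dependence. It contains a non-abelian term that is absent from single-emission resummations and enters already in the NLO correction to the spectrum. We show that the ratio of the normalized interference and top cumulative distributions is monotonic to all orders, and varies by only $0.5\%$ for $\mh=125$~GeV at this accuracy. For the squared bottom contribution we give the resummed result at leading colour, as a positive reweighting of the dipole cascade.
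\end{abstract}

\section{Introduction}

The transverse momentum ($\pth$) distribution of the Higgs boson gives access to the Yukawa couplings of the quarks that mediate gluon fusion. In the Standard Model (SM) the bottom loop matters mainly through its interference with the top loop. In the Two-Higgs-Doublet Model (THDM) its square can dominate.

At small $\pth$ the logarithms of $\pth/\mh$ have to be resummed. The standard formalism assumes a pointlike $ggH$ vertex, which the bottom loop is not once $\pth\gtrsim m_b$. It has therefore become customary to give the top, bottom and interference terms separate matching scales, above which the resummation is switched off~\cite{GS,HMW,BV}. The study of refs.~\cite{Bagnaschi,BHMVW} found that the resulting uncertainties reach several tens of percent.

Higher fixed orders have since been computed~\cite{Lindert,Czakon}. At NLO+NNLL the uncertainty of the interference was estimated at about $20\%$, with the logarithms of $m_b$ left unresummed~\cite{Caola}. These logarithms are known to all orders in the amplitudes with no emission~\cite{LP,AP,LNSW} and with one emission~\cite{MP,LPR}. The spectrum, however, involves any number of emissions that resolve the loop. In ref.~\cite{LPR} the additional emissions are approximated by their pointlike limit, with the remark that they may generate new double logarithms. The recent effective-theory analysis of ref.~\cite{vonKuk} provides a bare factorization theorem and the one-emission amplitudes, but not yet a resummation.

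Here we perform the missing sum at leading (double) logarithmic accuracy. We state the result in section~\ref{sec:problem} and derive the multi-gluon amplitudes in section~\ref{sec:setup}. Sections~\ref{sec:sm} and~\ref{sec:thdm} treat the interference and the squared bottom term.

\section{The bottom loop as a multiscale problem}
\label{sec:problem}

We consider $m_b\ll\pth\ll\mh$ and treat the top loop as pointlike. As in refs.~\cite{Bagnaschi,LPR}, the bottom quark that couples to the Higgs boson runs in a closed loop, so associated $b\bar bH$ production is not included. We define
\begin{gather}
L=\ln\frac{\mh^2}{m_b^2},\qquad \tau=\frac1L\ln\frac{\pth^2}{m_b^2},\qquad \lambda=1-\tau,\qquad x=\frac{\alpha_sL^2}{4\pi},\\
\nu=C_Ax,\qquad \gamma=2C_Fx,\qquad z=(C_A-C_F)x=\nu-\frac\gamma2 .
\end{gather}
The double-logarithmic (DL) approximation keeps all powers of $x$ at fixed $\tau$ and drops terms of relative order $1/L$. The running of the couplings, hard-collinear radiation, quark-initiated channels and absorptive phases are all subleading in this counting.

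The DL correction to the bottom-mediated $gg\to H$ amplitude, relative to the pointlike one, is~\cite{LP}
\begin{equation}
g(z)=2\int_0^1d\eta\int_0^{1-\eta}d\xi\,e^{2z\eta\xi}=1+\frac z6+\frac{z^2}{45}+\frac{z^3}{420}+\dots
\label{eq:g}
\end{equation}

Let $\Sigma_t$, $\Sigma_{\rm int}$ and $\Sigma_b$ be the three contributions to the cross section integrated up to $\pth$, and let $\sigma^0_i$ be their Born values. The top term is $\Sigma_t=\sigma_t^0e^{-2\nu\lambda^2}$. Our main result is
\begin{align}
\Sigma_{\rm int}&=\sigma^0_{\rm int}\,e^{-2\nu\lambda^2}R(\tau),\nonumber\\
R(\tau)&=\lambda^2g(z\lambda^2)+2e^{z\lambda^2}\Big\{G_0(\tau,\lambda)+\int_0^\lambda dw\,\big[2f(y)G_1(\tau,w)+F(y)G_2(\tau,w)\big]\Big\},
\label{eq:master}
\end{align}
where $y=\lambda-w$, $f(y)=e^{-zy^2}$ and $F(y)=\int_0^yda\,f(a)f(y-a)$. The Laplace transforms $\tilde G_n=\int_0^\infty dt\,e^{-\omega t}G_n(t,w)$ are given by Tricomi's function $U$,
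\begin{equation}
\begin{pmatrix}\tilde G_0\\ \tilde G_1\\ \tilde G_2\end{pmatrix}
=\frac{e^{-\omega w-\gamma w^2/2}}{\omega\,U(-c,1,\omega^2/\gamma)}
\begin{pmatrix}U(1-c,1,T)/\gamma\\ X\,U(1-c,2,T)/\gamma\\ U(-c,1,T)\end{pmatrix},
\label{eq:tricomi}
\end{equation}
with $X=\omega+\gamma w$, $T=X^2/\gamma$ and $c=C_A/(2C_F)$. We will also show that
\begin{equation}
R(1)\le R(\tau)\le R(0)=g(z)\qquad\text{for all }x>0,\quad 0\le\tau\le1 .
\label{eq:bounds}
\end{equation}

\section{Resummation setup}
\label{sec:setup}

We use colour-ordered amplitudes with all momenta outgoing, so that the gluons form a ring. Inequalities between invariants $s_{ij}$ refer to their moduli. The derivation uses three standard rules of the DL approximation.
\begin{enumerate}
\item[(i)] A gluon $k$ with colour neighbours $i,j$ and $s_{ik},s_{kj}\ll s_{ij}$ factorizes. The factor is $S(i,k,j)=\spa{ij}/(\spa{ik}\spa{kj})$ for positive helicity and its parity conjugate otherwise, whatever the spins of $i$ and $j$~\cite{BCM,BG}.
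\item[(ii)] The mass-suppressed double logarithm comes from one soft quark propagator, of momentum $l$, which is replaced by $-i\pi m_b\,\delta(l^2-m_b^2)$~\cite{KY,LP,LPR}. A soft quark couples by converting a harder quark into a gluon~\cite{softq}.
\item[(iii)] Virtual soft gluons exponentiate. Each couples to the total colour of the partons that it does not resolve~\cite{BCM,DKMT,LP}.
\end{enumerate}
We take these rules from the literature, and do not claim an operator-level factorization theorem.

\subsection{The dipole cascade}

For the pointlike vertex, rules (i) and (iii) give the Lund dipole cascade~\cite{Gustafson}. Write $d_{ij}=L^{-1}\ln(\mh^2/|s_{ij}|)$. A dipole $(i,j)$ has a left end with coordinate $\eta_i$ and a right end with coordinate $\xi_j$, such that $d_{ij}=\eta_i+\xi_j$. The two initial dipoles, $(1,2)$ and $(2,1)$, have vanishing coordinates. A gluon $k$ emitted from $(i,j)$ receives the coordinates $\eta_k>\eta_i$ and $\xi_k>\xi_j$ defined by
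\begin{equation}
d_{ik}=\eta_i+\xi_k,\qquad d_{kj}=\eta_k+\xi_j .
\end{equation}
Its squared transverse momentum in the dipole frame is $\mh^2e^{-L\kappa_k}$, where $\kappa=\eta+\xi$.

Emissions occur in order of increasing $\kappa$, with density $2\nu\,d\eta\,d\xi$ per dipole. Each replaces $(i,j)$ by $(i,k)$ and $(k,j)$. The two helicities are equally likely, and we call a gluon \emph{aligned} if its helicity is that of gluons 1 and 2. The first emission sets the Higgs transverse momentum. The cumulative distribution therefore forbids emissions with $\kappa<\lambda$, which gives the factor $e^{-2\nu\lambda^2}$.

We will need the invariants of non-adjacent partons. The Schouten identity $\spa{hk}\spa{ij}=\spa{hi}\spa{kj}+\spa{hj}\spa{ik}$ gives, for any $h$,
\begin{equation}
d_{hk}\ge\min\,(d_{hi}+\eta_k-\eta_i,\ d_{hj}+\xi_k-\xi_j),
\label{eq:schouten}
\end{equation}
with equality when the two arguments differ.

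\subsection{Real emissions}

Fix a cascade history, that is, the gluon momenta, helicities and colour ordering. Cutting the propagator $l$ turns the bottom loop into a tree amplitude, with $l$ placed in one link of the ring. As for any soft parton, its logarithmic phase space consists of the points $(\eta_l,\xi_l)$ of the dipoles present at the scale $\kappa_l$. The mass imposes $\kappa_l<1$.

We call \emph{ancestors} of $l$ the gluons emitted from the successive dipoles that lead to the one containing $l$. An ancestor $k$ emitted from $(i,j)$ is \emph{left} if $l$ ends up in $(k,j)$, and \emph{right} if it ends up in $(i,k)$. The left and right sequences each start with an incoming gluon and end with $l$. We write $k^+$ for the successor of $k$ in its sequence. We now remove all gluons that factorize exactly as in the top amplitude.

\paragraph{Gluons that are not ancestors.} We remove these in order of decreasing $\kappa$, using rule (i). If such a gluon is adjacent to $l$, the orders $(i,k,l,j)$ and $(i,l,k,j)$ belong to the same partial amplitude, and $S(i,k,l)+S(l,k,j)=S(i,k,j)$. The factor is thus always that of the top amplitude.

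\paragraph{Removable ancestors.} Let $k$ be a left ancestor with left neighbour $i$, and suppose that $\xi_{k^+}<\xi_k$. Let $a$ be either $k^+$ or a right ancestor emitted between $k$ and $k^+$. Then $\xi_a<\xi_k$, and applying eq.~(\ref{eq:schouten}) to these partons in turn gives $d_{ia}=\eta_i+\xi_a$. Deleting $k$ therefore changes no other coordinates.

Moreover $d_{ik^+}$ is smaller than both $d_{ik}$ and $d_{kk^+}$, so $k$ factorizes with $S(i,k,k^+)$. If $k^+=l$, the top amplitude has instead $S(i,k,j)$, with $j$ the gluon beyond $l$. The squared relative difference of the two factors is
\[
\left|\frac{s_{ik}s_{lj}}{s_{kl}s_{ij}}\right|=e^{-L(\xi_k-\xi_l+\eta_l-\eta_k)}\ll1 .
\]
In the same way, a right ancestor is removable if $\eta_{k^+}<\eta_k$.

\paragraph{The skeleton.} After repeated removals we are left with what we call the \emph{skeleton} of $l$. It contains the left ancestors whose $\xi$ is smaller than that of all later members of the left sequence, and the right ancestors with the same property for $\eta$. Both coordinates increase along each sequence of the skeleton. From now on $k^+$ is the successor within the skeleton.

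Let $h$ be a left member. Induction on eq.~(\ref{eq:schouten}) shows that the members $a$ emitted after $h^+$ satisfy
\[
d_{ha}>\eta_h+\xi_{h^+}=d_{hh^+}\quad(a\text{ left}),\qquad
d_{ha}\ge\eta_h+\min(\xi_a,\xi_{h^+})\quad(a\text{ right}).
\]
In addition, $d_{hh^+}$ increases along the sequence. The quark propagator with momentum $h+h^++\dots+l$ therefore has virtuality $s_{hh^+}$, unaffected by the later members. The same holds on the right.

Rule (ii) can then be iterated: each member $h$ is produced as a quark, and becomes a gluon by emitting the softer quark $h^+$. The conversion vertex for a gluon $k$ and a quark $q$ is
\begin{equation}
\frac{[q|\,\slashed\epsilon^{+}(k;r)\,(\slashed q+\slashed k)}{\sqrt2\,s_{qk}}=S(r,k,q)\,[q|+\frac{[k|}{\spa{kq}} .
\label{eq:vertex}
\end{equation}
Choose as reference momentum $r$ the preceding member $i$. After the next vertex, the first term is smaller than the second by $s_{iq}/s_{ik}\ll1$. For the opposite gluon helicity the second term is absent. Hence \emph{all skeleton gluons must be aligned}.

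Inserting an aligned gluon turns $1/\spa{iq}$ into $1/(\spa{ik}\spa{kq})$. This is again a factor $S$, with the usual sign and normalization. Closing the trace with the numerator $m_b$, between the last left and right gluons $i$ and $j$, gives an integrand proportional to
\begin{equation}
\frac{m_b\,s_{12}}{\prod_a\spa{a,a+1}}\;\frac{s_{ij}}{s_{il}\,s_{lj}} ,
\end{equation}
where the product runs over the ring of skeleton gluons. The first factor is proportional to the all-plus top amplitude~\cite{DGK}. The second gives the measure $L^2d\eta_l\,d\xi_l$. Relative to the top amplitude, every allowed position of $l$ thus has the same weight as at Born level.

\subsection{Virtual corrections and colour}

A virtual gluon $q$ in the DL region divides the partons into two angular bundles. By rule (iii) it contributes $-2x\,\mathbf T^2d\eta\,d\xi$ to the exponent of the amplitude, where $\mathbf T$ is the colour of either bundle. In the top amplitude $\mathbf T^2=C_A$ everywhere.

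Let $(i,j)$ be the skeleton dipole at the scale $\kappa_q$. The gluon $q$ couples logarithmically to $i$ before its conversion if $s_{iq}\gg s_{ii^+}$, that is, if $\xi_q<\xi_{i^+}$. Otherwise it couples to the gluon that $i$ has become. It is therefore exchanged between a quark and an antiquark precisely in the region $\cR$ whose section at each $\kappa<\kappa_l$ is
\begin{equation}
\cR:\qquad \eta_i<\eta<\eta_{j^+},\qquad \xi_j<\xi<\xi_{i^+}.
\label{eq:region}
\end{equation}

Inside $\cR$, each bundle is an end segment of the open quark colour string, so $\mathbf T^2=C_F$ exactly. Outside $\cR$, one bundle consists of gluons and takes no part in later conversions. Later emissions either conserve its total colour or couple to its total colour, so they commute with its Casimir. In the interference this Casimir can be moved onto the top amplitude, where it equals $C_A$. The virtual corrections therefore differ from the pointlike ones by the factor $e^{2z|\cR|}$, where $|\cR|$ is the area of $\cR$.

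We thus assign to each history the weight
\begin{equation}
W=\sum_{\text{dipoles}}\int_{\kappa_l<1}d\eta_l\,d\xi_l\;\chi(l)\,e^{2z|\cR(l)|}.
\label{eq:W}
\end{equation}
Each dipole is integrated over the range of $\kappa$ in which it exists. The factor $\chi(l)$ is one if all skeleton gluons of $l$ are aligned, and zero otherwise. At Born level $W=1$.

It remains to sum over colours. For $n$ emissions strongly ordered in angle, the top amplitude has the colour structure of a single tree of structure constants. This tree is a signed sum of $2^n$ planar traces, one for each history with the given momenta. Its contraction with each signed trace has the same value, because every vertex gives the same factor through $if^{abc}t^at^b=-\frac12C_At^c$. The interference is therefore the plain average of $W$ over histories, with no large-$N_c$ approximation:
\begin{equation}
R(\tau)=\langle W\rangle_\tau .
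\label{eq:avg}
\end{equation}
Here $\langle\cdot\rangle_\tau$ is the average over cascades with no emission at $\kappa<\lambda$.

\subsection{Comparison with known amplitudes}

Without emissions $|\cR|=\eta_l\xi_l$, and $W=g(z)$. A single gluon $k$ belongs to the skeleton when $l$ lies in one of its two daughter dipoles, within the triangle $Q=\{\eta>\eta_k,\ \xi>\xi_k,\ \eta+\xi<1\}$. Equation~(\ref{eq:W}) gives
\begin{align}
W_{\rm non\text{-}aligned}&=g(z)-\int_Qd\eta\,d\xi\,e^{2z\eta\xi},\nonumber\\
W_{\rm aligned}&=W_{\rm non\text{-}aligned}+\int_Qd\eta\,d\xi\,e^{2z\eta\xi}\left[e^{-2z(\eta-\eta_k)\xi_k}+e^{-2z\eta_k(\xi-\xi_k)}\right].
\label{eq:one}
\end{align}
These are exactly the all-order form factors $A_{+++}/L^2$ and $-A_{++-}/L^2$ of ref.~\cite{LPR}, eqs.~(3.15)--(3.17), in whose variables $\eta_k=\tau_t-\tau$ and $\xi_k=1-\tau_t$. Those form factors were obtained from a different decomposition, and were checked against the two-loop amplitudes of ref.~\cite{MTW}.

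\section{SM results: the interference}
\label{sec:sm}

\subsection{Sum over the radiation}

The ancestors of $l$ can be generated as follows. Place Poisson points of density $2\nu\,\theta(\kappa-\lambda)$ in the $(\eta,\xi)$ plane and scan them in increasing $\kappa$. Ignore those outside the current dipole, and sum over the labels left and right for the others.

Fix a skeleton. Each of its emitted gluons supplies a factor $2\nu$, which the helicity condition reduces to $\nu$. The remaining points form the same Poisson process. Let $q$ be one of them, lying in the skeleton dipole $(i,j)$. There are three cases.
\begin{itemize}
\item Suppose $\xi_q>\xi_{i^+}$. The later skeleton points up to $i^+$ have larger $\kappa$ and smaller $\xi$ than $q$, hence larger $\eta$. So do all points after $i^+$. Labelled left, $q$ keeps all of them inside the current dipole and is removable. Labelled right, it would exclude $i^+$. Thus $q$ is either ignored or has exactly one admissible label. The part of the plane that it cuts off lies outside $\cR$.
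\item The case $\eta_q>\eta_{j^+}$ is the mirror image.
\item Otherwise $q\in\cR$. It then lies in the current dipole, and with either label it would belong to the skeleton. This is not allowed.
\end{itemize}
The sum over all other gluons is therefore the probability that $\cR$ contains no Poisson point. Counting the two initial dipoles, we find
\begin{equation}
R(\tau)=2\sum_{\rm skeletons}\int_{\kappa_l<1}\!d\eta_l\,d\xi_l\prod_k\Big[\nu\,\theta(\kappa_k-\lambda)\,d\eta_k\,d\xi_k\Big]\,e^{\,2z|\cR_<|-\gamma|\cR_>|},
\label{eq:skeletons}
\end{equation}
where $\cR_<$ and $\cR_>$ are the parts of $\cR$ with $\kappa<\lambda$ and $\kappa>\lambda$. Nested soft-quark integrals dressed by Sudakov factors also occur in exclusive amplitudes~\cite{Bell}. Here the nesting is generated by real gluons.

\subsection{Closed form}

At fixed $\kappa$, eq.~(\ref{eq:region}) is an interval in $\eta$ of width
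\[
w=\min(\eta_{j^+},\kappa-\xi_j)-\max(\eta_i,\kappa-\xi_{i^+}),
\]
and $|\cR|=\int w\,d\kappa$. We call its right end \emph{opening} for $\kappa<\eta_{j^+}+\xi_j$. It is \emph{closing} from there until $j^+$ is emitted, when it opens again. The left end is treated symmetrically. With $n$ closing ends, $dw/d\kappa=1-n$.

The switching times are related to the skeleton coordinates by a linear map of unit Jacobian. The ordering conditions on the skeleton amount to requiring $w>0$ until $\kappa_l$, where $w$ vanishes. In eq.~(\ref{eq:skeletons}), an end thus starts to close with weight $d\kappa$, and reopens with weight $\nu\,\theta(\kappa-\lambda)\,d\kappa$.

For $\kappa>\lambda$, let $G_n(t,w)$ be the total weight for reaching $w=0$ within a further range $t$ of $\kappa$. Considering the first infinitesimal step gives
\begin{align}
(\partial_t+\gamma w)\,G_0&=\partial_wG_0+2G_1,\nonumber\\
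(\partial_t+\gamma w)\,G_1&=\nu G_0+G_2,\label{eq:pde}\\
(\partial_t+\gamma w)\,G_2&=-\partial_wG_2+2\nu G_1,\nonumber
\end{align}
with $G_2(t,0)=1$ and $G_n=0$ for $w>t$. By construction $G_n\ge0$.

After the Laplace transform, $\partial_t+\gamma w$ becomes $X$. One verifies eq.~(\ref{eq:tricomi}) by substitution, using $\partial_wT=2X$, $c=\nu/\gamma$ and the identities
\begin{gather*}
U'(a,b,T)=-a\,U(a+1,b+1,T)=U(a,b,T)-U(a,b+1,T),\\
T\,U(1-c,2,T)=U(-c,1,T)+c\,U(1-c,1,T).
\end{gather*}
The second solution grows like $e^{\gamma w^2/2}$ and is excluded.

For $\kappa<\lambda$ no end reopens. Skeletons with $\kappa_l<\lambda$ contribute $\lambda^2g(z\lambda^2)$. If both ends are still opening at $\kappa=\lambda$, then $w=\lambda$ and the weight is $e^{z\lambda^2}$. An end that started to close at $\kappa=\lambda-a$ reduces the width by $a$ and the area by $a^2/2$, which gives a factor $f(a)$. Summing over zero, one and two closing ends yields eq.~(\ref{eq:master}).

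Two special cases are useful. At large $N_c$ we have $\gamma=\nu$, and the solution is elementary:
\begin{equation}
G_0=\theta(t-w)\,e^{-\nu w^2/2}\,\frac{\cosh\big(\sqrt\nu\,(t-w)\big)-1}{\nu},\qquad G_1=-\partial_wG_0,\qquad G_2=\partial_w^2G_0 .
\label{eq:largeN}
\end{equation}
For any $N_c$, the ratio $\varphi=\tilde G_0/\tilde G_2$ obeys $\gamma\,d\varphi/dX=2X\varphi-2(1+\nu\varphi)^2/X$. Expanding it as $\sum_n\varphi_nX^{-2n-2}$, with $\varphi_0=1$, gives the endpoint value $R(1)=2G_0(1,0)$:
\begin{equation}
R(1)=\sum_{n\ge0}\frac{2\varphi_n}{(2n+2)!},\qquad
\varphi_{n+1}=\big[2\nu-(n+1)\gamma\big]\varphi_n+\nu^2\!\!\sum_{a+b=n-1}\!\!\varphi_a\varphi_b .
\label{eq:total}
\end{equation}

Equation~(\ref{eq:largeN}) also provides an all-order test of the skeleton sum. If we drop the helicity condition and the factor $e^{2z|\cR|}$, then $l$ is counted like an ordinary gluon, and both $\nu$ and $\gamma$ are replaced by $\rho=2C_Ax$. The mean number of gluons emitted by one dipole above the cutoff $m_b$ must then be $\rho\,G_0(1,0)=\cosh\sqrt\rho-1$. This is the known DL multiplicity~\cite{DKMT}.

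\subsection{Perturbative expansion}

The term of $R$ linear in $\nu$ follows from eq.~(\ref{eq:one}). The helicity average of $W-g$ is $-z(1-t)t^3/6+O(z^2)$, where $t=1-\kappa_k$. It is integrated over $t<\tau$ with density $4\nu(1-t)\,dt$.

To find the $\nu^2$ term, set $z=0$ and fix $l$. Let $a$ be the area of the part of $[0,\eta_l]\times[0,\xi_l]$ with $\kappa>\lambda$. Split the measure of unordered pairs of points in this set as $a^2/2=N+I$, where $N$ counts the pairs ordered in both coordinates. In eq.~(\ref{eq:skeletons}), the skeletons with zero, one and two gluons contribute $\nu^2$ times
\[
2a^2,\qquad -4a^2+4I,\qquad 2N+(a^2-I),
\]
whose sum is $I$.

For a pair counted in $I$, let $(p,\lambda+u-p)$ be its componentwise maximum. Integrating over $l$ and over the two smaller coordinates gives
\[
2\int d\eta_l\,d\xi_l\,I=\int_0^\tau du\,(\tau-u)^2\int_0^{\lambda+u}dp\,\min(p,u)\min(\lambda+u-p,u).
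\]
The inner integral is $\lambda u^2+(u-\lambda)_+^3/6$, where $v_+=\max(v,0)$. Altogether,
\begin{equation}
R=g(z)-\nu z\left(\frac{\tau^4}6-\frac{4\tau^5}{15}+\frac{\tau^6}9\right)+\nu^2\left[\frac{(1-\tau)\tau^5}{30}+\frac{(2\tau-1)_+^6}{360}\right]+O(x^3).
\label{eq:expansion}
\end{equation}

The ratio of the differential spectra, each divided by its Born cross section, is
\begin{equation}
R+\frac{R'}{4\nu\lambda}=1+\frac z6\,(1-\tau^3+\tau^4)+C_Ax\,\frac{5\tau^4-6\tau^5+(2\tau-1)_+^5}{120\,(1-\tau)}+O(x^2).
\label{eq:K}
\end{equation}
The term proportional to $z$ agrees with eq.~(4.2) of ref.~\cite{LPR}. The last term is new. It arises when two non-aligned gluons forbid overlapping regions to the soft quark. It is of the same order as the known $\pth$-dependent term and has the opposite sign, and it changes analytic form at $\pth^2=m_b\mh$.

\subsection{All-order bounds}

Differentiating eq.~(\ref{eq:master}), and using eq.~(\ref{eq:pde}) together with $F'=f-zyF$, we find
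\begin{equation}
R'(\tau)=4\nu e^{z\lambda^2}\Big\{-\lambda G_0(\tau,\lambda)+\int_0^\lambda dw\,\big[fG_0+(F-2wf)G_1-wFG_2\big]\Big\}.
\label{eq:deriv}
\end{equation}
Define $A=G_1+\partial_wG_0$ and $B=G_2+\partial_wG_1$. Equation~(\ref{eq:pde}) implies
\[
(\partial_t-\partial_w+\gamma w)A=B+(\nu-\gamma)G_0,\qquad
(\partial_t+\gamma w)B=\nu A+(\nu-\gamma)G_1 .
\]
For $w>0$ the initial data vanish, and no characteristic enters through $w=0$. The sources are non-negative, because $\nu-\gamma=x/N_c$. Iterating along the characteristics therefore gives $A,B\ge0$.

We now eliminate $G_2$ and then $G_1$ from eq.~(\ref{eq:deriv}), integrating by parts each time. The boundary term cancels $-\lambda G_0(\tau,\lambda)$, and we obtain
\begin{equation}
R'(\tau)=-4\nu e^{z\lambda^2}\int_0^\lambda dw\,\Big\{z\big[yF+w\big(yf-(1-zy^2)F\big)\big]G_0+w(f+zyF)A+wFB\Big\}.
\end{equation}
Since $F\le ye^{-zy^2/2}$ and $1-zy^2\le e^{-zy^2/2}$, we have $(1-zy^2)F\le yf$. Every term in the integrand is non-negative, so $R'\le0$. This proves eq.~(\ref{eq:bounds}).

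For $\mh=125$~GeV, $m_b=4.75$~GeV and $\alpha_s=0.12$ we have $x\simeq0.41$. The series (\ref{eq:g}) and (\ref{eq:total}) then give
\begin{equation}
1.118<R(\tau)<1.125 .
\end{equation}
The double logarithms generated by resolved emissions thus change the cumulative interference by at most about $0.5\%$.

\section{THDM results: the squared bottom term}
\label{sec:thdm}

The function $R$ does not depend on the Yukawa couplings, so it also applies to the CP-even scalars of the THDM, for $\pth$ below the top mass. For $\mh=300$~GeV and the same $m_b$ and $\alpha_s$, the bounds become $1.196<R<1.213$.

When the bottom coupling is enhanced we also need $\Sigma_b$. At leading colour, different colour orderings do not interfere and the virtual corrections are diagonal. Equation~(\ref{eq:W}) is then the normalized ratio of the bottom and top partial amplitudes. Denoting the Born amplitudes by $a_t$ and $a_b$, with $|a_i|^2=\sigma^0_i$, we obtain
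\begin{equation}
\Sigma_b=\sigma_b^0\,e^{-2\nu\lambda^2}\langle W^2\rangle_\tau,\qquad
\Sigma_t+\Sigma_{\rm int}+\Sigma_b=e^{-2\nu\lambda^2}\big\langle|a_t+a_bW|^2\big\rangle_\tau .
\label{eq:full}
\end{equation}
These averages are finite. Indeed, $W$ depends only on the $n$ emissions with $\kappa<1$, and $|\cR|\le1/4$ implies $0\le W\le(1+n/2)\,e^{z/2}$.

One cascade thus describes all three contributions, and its event weights are non-negative for any Yukawa couplings. We have not reduced $\langle W^2\rangle_\tau$ to a closed form. It satisfies $\langle W^2\rangle_\tau\ge R(\tau)^2$. At lowest order eq.~(\ref{eq:one}) gives $W=1\pm t^2/2$, so that
\begin{equation}
\langle W^2\rangle_\tau=1+\frac z3+\nu\left(\frac{\tau^5}5-\frac{\tau^6}6\right)+O(x^2).
\end{equation}
This order is exact in colour, since three gluons admit only one colour structure here.

These results settle the choice of matching scales at DL accuracy. All three contributions carry the same Sudakov factor, with hard scale $\mh$, throughout the range $m_b\ll\pth\ll\mh$. Switching it off above a parametrically lower scale drops leading logarithms. In an NLO-matched interference, for example, the first $\pth$-dependent terms lost are $2\nu^2\lambda^4-\nu z\lambda^2/3$ and those of eq.~(\ref{eq:expansion}). This gives all-order support to the use of a common hard scale, as in ref.~\cite{BMZ}.

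A matched interference that needs no scale of its own is
\begin{equation}
\Sigma_{\rm int}^{\rm matched}=\Sigma_t^{\rm matched}\left\{r_0R(\tau)+\left[\frac{\Sigma_{\rm int}}{\Sigma_t}-r_0R(\tau)\right]_{\rm f.o.}\right\},\qquad r_0=\frac{\sigma^0_{\rm int}}{\sigma^0_t}.
\end{equation}
Here the square bracket is expanded to the available fixed order, and $\tau$ is frozen at 0 or 1 outside its range. The formula reproduces that fixed order by construction. It also retains the full DL series, because the bracket contains no leading logarithms. The same construction applies to $\Sigma_b$, with $\langle W^2\rangle_\tau$ in place of $R$.

\section{Conclusions}

We have resummed the double logarithms of $m_b/\mh$ and $\pth/m_b$ in the Higgs transverse momentum distribution, including any number of emissions that resolve the bottom loop. The interference is given in closed form and with full colour by eqs.~(\ref{eq:master}) and~(\ref{eq:tricomi}). The squared bottom term is given at leading colour by eqs.~(\ref{eq:W}) and~(\ref{eq:full}). The construction reproduces the known all-order amplitudes with zero and one emission, as well as the DL gluon multiplicity.

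Multiple resolved emissions do generate new leading logarithms. The first is the last term of eq.~(\ref{eq:K}), a prediction that we have not compared with an independent fixed-order computation. Their effect on the cumulative interference is bounded to all orders, and is at the percent level or below for the two masses considered.

This bound concerns the leading logarithms only, and is not an estimate of the total theoretical uncertainty. Subleading logarithms, the renormalization scheme of $m_b$ and the shower prescriptions at $\pth\gtrsim\mh$ lie outside our approximation and still have to be assessed separately.

\end{document}
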